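\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dx}{d^{\times}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\title[The magic formula for the $\star$-ERRW]{A short proof of the magic formula
for the $\star$-Edge-Reinforced Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
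Bacallado, Sabot and Tarr\`es proved that, under a divergence condition on its
initial weights, the $\star$-Edge-Reinforced Random Walk ($\star$-ERRW) is a
mixture of Yaglom reversible Markov chains, and they found the mixing measure.
We give a short, self-contained proof of their theorem without asymptotic
analysis. The theorem follows from the fact that the proposed measure has mass
one. We compute this mass exactly, by removing the vertices of the graph one
orbit at a time. The proof also covers edges fixed by the involution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graphs with an involution}
Let $\cG=(V,E)$ be a finite, strongly connected directed graph with
$E\neq\emptyset$; loops are allowed. Let $i\mapsto i^*$ be an involution of $V$
such that $(i,j)^*:=(j^*,i^*)$ is an edge whenever $(i,j)$ is. We write
$V=V_0\sqcup V_1\sqcup V_1^*$, where $V_0$ consists of the fixed vertices. We
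choose a set $\tilde E\subseteq E$ containing one edge of each orbit
$\{e,e^*\}$, and put $E_0=\{e\in E:e=e^*\}$.

Let $\cH\simeq\R^{\tilde E}$ be the space of $y\in\R^E$ with $y_e=y_{e^*}$, and
$\cH_+$ the set of those with positive coordinates. We also regard $y$ as a
$V\times V$ matrix vanishing outside $E$, and set
\[
y_i=\sum_j y_{ij},\qquad
\dive y(i)=\sum_j y_{ij}-\sum_j y_{ji}=y_i-y_{i^*},\qquad
\ell(y)=\frac12\sum_{e\in E}y_e .
\]
A transition matrix $p$ is \emph{Yaglom reversible} if some probability $\pi$
on $V$ satisfies $\pi_i=\pi_{i^*}$ and $\pi_ip_{ij}=\pi_{j^*}p_{j^*i^*}$ for
all $i,j$.

\subsection{The $\star$-ERRW}
Fix $i_0\in V$ and $\al\in\cH_+$. The $\star$-ERRW $(X_n)$ starts at $i_0$ with
weights $\al(0)=\al$. Given the past at time $n$, it moves from $i=X_n$ to $j$
with probability $\al_{ij}(n)/\al_i(n)$, and the weights become
\[
\al(n+1)=\al(n)+\one_{(i,j)}+\one_{(j^*,i^*)} .
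\]
In particular, crossing an edge of $E_0$ adds $2$ to its weight. The model was
introduced by Bacallado, Sabot and Tarr\`es \cite{BST}. It contains the
Edge-Reinforced Random Walk (ERRW) of Coppersmith and Diaconis \cite{CD}, for
which $*$ is the identity, and the walks used by Bacallado \cite{Bac} to define
priors on reversible chains of higher order.

\subsection{Earlier proofs, and the $\star$-Vertex Reinforced Jump Process}
The mixing measure of the ERRW is given by the ``magic formula'' of \cite{CD}.
Keane and Rolles \cite{KR} proved it by counting paths. Sabot and Tarr\`es
\cite{ST} derived it from the Vertex Reinforced Jump Process (VRJP) by
integrating over Gamma conductances, and Sabot, Tarr\`es and Zeng \cite{STZ}
computed its total mass directly.

The formula for the $\star$-ERRW is the main theorem of \cite{BST}. The proof
there obtains a mixing measure from the theorem of Diaconis and Freedman
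\cite{DF} and identifies it through the limit of a martingale. This takes
Stirling's formula, Laplace's method with uniform bounds, and the determinant
of a quadratic form on a space of flows. None of these is needed below.

The work closest to ours is the study of the $\star$-VRJP by Sabot and Tarr\`es
\cite{ST1,ST2}. Proposition~\ref{prop:FG} is, in other coordinates, their
identity \cite[(0.10)]{ST2}, which they prove once by probabilistic arguments
and once by computation. Their computation passes through a random
Schr\"odinger operator and an induction by Schur complements, as in the
reversible case treated by Letac and Weso{\l}owski \cite{LW}. It starts from
Lemma~\ref{lem:orbit} below, which they obtain with the Lagrange resolvent of a
quartic equation.

We borrow these two statements, the idea of the induction, and the integration
over Gamma conductances, but we prove everything we use. To our knowledge three
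things are new. Lemma~\ref{lem:orbit} is proved by a single Gaussian
linearization. The induction is run directly on the two sides of
Proposition~\ref{prop:FG}, so no Jacobian of size larger than $2$ has to be
found in it. Finally, the formula of \cite{BST} is deduced from that
proposition by a change of variables which is linear in logarithmic
coordinates.

Besides calculus and linear algebra, we use the matrix-tree theorem, the
ergodic theorem for finite Markov chains, and the classical integral
\begin{equation}\label{levy}
\int_0^\infty e^{-Ac-B/c}\,\frac{dc}{\sqrt c}=\sqrt{\frac\pi A}\;e^{-2\sqrt{AB}},
\qquad A>0,\ B\ge0 .
\end{equation}

\section{Statement of the results}

\subsection{Admissible weights and partial exchangeability}\label{sec:adm}
We call $(i_0,\al)$ \emph{admissible} if $\dive\al=\one_{i_0^*}-\one_{i_0}$.
This is equivalent to the symmetry $m_i=m_{i^*}$ of the numbers
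\begin{equation}\label{m}
m_i=\al_{i^*}-\one_{i=i_0}+\one_{i\in V_0},\qquad i\in V .
\end{equation}
For an admissible pair, $m_{i_0}=\al_{i_0}$, all the $m_i$ are positive, and
$m_i=\min(\al_i,\al_{i^*})$ for $i\notin V_0$. We put
$\gamma(i_0,\al)=\Gamma_E(\al)/\Gamma_V(m)$, where
\begin{align*}
\Gamma_E(\al)&=\prod_{e\in\tilde E\setminus E_0}\Gamma(\al_e)
   \prod_{e\in E_0}2^{\al_e/2}\,\Gamma(\al_e/2),\\
\Gamma_V(m)&=\prod_{i\in V_1}\Gamma(m_i)
   \prod_{i\in V_0}2^{(m_i-1)/2}\,\Gamma(m_i/2).
\end{align*}

\begin{proposition}\label{prop:step}
Let $(i,\al)$ be admissible, let $(i,j)\in E$, and put
$\al'=\al+\one_{(i,j)}+\one_{(j^*,i^*)}$. Then $(j,\al')$ is admissible, the
corresponding vectors \eqref{m} satisfy $m'=m+\one_i+\one_{i^*}$, and
\[
\gamma(j,\al')=\frac{\al_{ij}}{\al_i}\,\gamma(i,\al).
\]
\end{proposition}

Thus the probability of a path depends only on its initial and final positions
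and weights, which is the partial exchangeability found in \cite{BST}.

\subsection{The mixing measure}
The environments will lie in
\[
\cL_1=\{y\in\cH_+:\ \dive y=0,\ \ell(y)=1\}.
\]
For $y\in\cH_+$, let $D(y)=\sum_T\prod_{e\in T}y_e$, where $T$ runs over the
spanning trees directed towards $i_0$. By the matrix-tree theorem, $D(y)$ is
the determinant of $\diag(y_i)-y$ with row and column $i_0$ removed. On
$\cL_1$ the rows and columns of this matrix all sum to zero, so $D(y)$ does
not depend on the root.

\begin{definition}[Reference measure]\label{def:ref}
We equip $\cL_1$ with the Lebesgue measure
\[
dy_{\cL_1}=\delta(\ell(y)-1)\prod_{i\in V_1}\delta(\dive y(i))
\prod_{e\in\tilde E}dy_e .
\]
The meaning of the Dirac factors is recalled in Section~\ref{app:delta}.
\end{definition}

\begin{theorem}[Bacallado, Sabot and Tarr\`es]\label{thm}
Let $(i_0,\al)$ be admissible.

{\bf(i)} The limit $Y=\lim_n\al(n)/n$ exists a.s., belongs to $\cL_1$, and has
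law
\[
\mu^\al_{i_0}(dy)=\frac{C}{\gamma(i_0,\al)}\,\sqrt{y_{i_0}}\;
\frac{\prod_{e\in E}y_e^{\al_e/2}}{\prod_{i\in V}y_i^{\al_i/2}}\;
\frac{\sqrt{D(y)}}{\prod_{i\in V_0}\sqrt{y_i}}\;
\frac{dy_{\cL_1}}{\prod_{e\in\tilde E}y_e},
\]
where $C=2\,(2\pi)^{(1-|V_0|)/2}\,2^{-|V_0|/2}$.

{\bf(ii)} Conditionally on $Y=y$, the walk is the Yaglom reversible Markov
chain with transition probabilities $p_{ij}=y_{ij}/y_i$ and invariant measure
$(y_i)$. In particular the frequency of crossings of each edge $e$ tends to
$Y_e/2$.
\end{theorem}

\begin{remark}
The formula of \cite{BST} is written for $E_0=\emptyset$. In that case
$\ell(y)=\sum_{\tilde E}y_e$, the edge factors above combine into
$\prod_{\tilde E}y_e^{\al_e-1}$, and $\gamma$ is the function defined there.
The two densities then agree, apart from a factor depending only on the graph
and on the normalization of Lebesgue measure. The normalization printed in
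\cite{BST} needs a correction when $V_1\ne\emptyset$; see
Section~\ref{app:ref}.
\end{remark}

\section{Proof of Proposition \ref{prop:step}}
We have $\al'_{k^*}=\al_{k^*}+\one_{k=i^*}+\one_{k=j}$ for every $k\in V$.
Inserting this in \eqref{m} gives $m'=m+\one_i+\one_{i^*}$. This vector is
symmetric, so $(j,\al')$ is admissible. By $\Gamma(z+1)=z\Gamma(z)$, the step
multiplies $\Gamma_E$ by $\al_{ij}$, whether or not $(i,j)\in E_0$. It
multiplies $\Gamma_V$ by $m_i=\al_i$, whether or not $i\in V_0$. \qed

\section{Proof of Theorem \ref{thm}}

\subsection{Reduction to the total mass}
Put $\Pi(y)=\prod_{e\in E}y_e^{\al_e/2}$. Since $y_i=y_{i^*}$ on $\cL_1$,
\begin{equation}\label{mu}
\mu^\al_{i_0}(dy)=\frac{C}{\gamma(i_0,\al)}\,\Pi(y)\,\sqrt{D(y)}\,
\prod_{i\in V}y_i^{-m_i/2}\;\frac{dy_{\cL_1}}{\prod_{e\in\tilde E}y_e}.
\end{equation}
The step of Proposition~\ref{prop:step} multiplies $\Pi(y)$ by $y_{ij}$ and
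$\prod_k y_k^{-m_k/2}$ by $1/y_i$. This gives the conjugacy relation (see
\cite{BST}, and \cite{DR} for the ERRW)
\[
p_{ij}\,\mu_i^\al(dy)=\frac{\al_{ij}}{\al_i}\,\mu_j^{\al'}(dy).
\]
Iterating it along a path $\sigma$ from $\sigma_0=i_0$, with final weights
$\al(\sigma)$, we get
\begin{equation}\label{paths}
\int_{\cL_1}\prod_{k=1}^n p_{\sigma_{k-1}\sigma_k}\;\mu^\al_{i_0}(dy)
=\Pb(X_0=\sigma_0,\dots,X_n=\sigma_n)\;\mu_{\sigma_n}^{\al(\sigma)}(\cL_1).
\end{equation}
It is therefore enough to show that
\begin{equation}\label{mass}
\mu^\al_{i_0}(\cL_1)=1\qquad\text{for every admissible pair }(i_0,\al).
\end{equation}
Indeed, \eqref{paths} then says that $X$ has the law of the chain $p$ with $y$
drawn from $\mu^\al_{i_0}$. This chain is irreducible, and Yaglom reversible
with $\pi_i=y_i/2$. By the ergodic theorem it crosses $e$ with frequency
$y_e/2$, so that $\al(n)/n\to y$ a.s. This proves (i) and (ii).

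\subsection{Two integrals attached to a matrix}
Let $W$ be a nonnegative irreducible $V\times V$ matrix with
$W_{ij}=W_{j^*i^*}$. It is self-adjoint for the bilinear form
$\langle x,x'\rangle=\sum_i x_{i^*}x'_i$. The multiplicative group
$(0,\infty)^V$ acts on such matrices by
\[
(x\cdot W)_{ij}=x_{i^*}W_{ij}x_j .
\]
Let $\T_V$ be the subgroup $\{t:\ t_it_{i^*}=1\text{ for all }i\}$, with Haar
measure $\dx t=\prod_{i\in V_1}dt_i/t_i$ (a unit mass if $V_1=\emptyset$). To
$W$ and $x\in(0,\infty)^V$ we attach
\[
\be_i=\frac{(Wx)_i}{x_i},\qquad
\Delta=\det\big(\diag(\be_i)-W\big)_{V\setminus\{i_0\}},
\]
where the subscript denotes a principal submatrix. For $y=x\cdot W$ we have
\begin{equation}\label{dict}
y_i=x_ix_{i^*}\be_i,\qquad
\dive y(i)=x_ix_{i^*}(\be_i-\be_{i^*}),\qquad
D(y)=\Delta\prod_{i\ne i_0}x_ix_{i^*}.
\end{equation}
In particular $\Delta>0$. Define
\begin{align*}
F(W)&=\int_{\T_V}t_{i_0}\,e^{-\frac12\langle t,Wt\rangle}\,\dx t,\\
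G(W)&=\int_{\{x_{i_0}=1\}}e^{-\frac12\sum_{i\in V}\be_i}\,
\sqrt{\frac{\Delta\,x_{i_0}}{x_{i_0^*}}}\;
\prod_{i\in V_1}\delta(\be_i-\be_{i^*})\prod_{i\ne i_0}\frac{dx_i}{x_i}.
\end{align*}
The following identity is proved in Section~\ref{sec:FG}.

\begin{proposition}\label{prop:FG}
We have $F(W)=c_V\,G(W)$, where $c_V=(2\pi)^{(1-|V_0|)/2}$.
\end{proposition}

\subsection{Proof of \eqref{mass}}
Let $W\in\cH_+$ and $y=x\cdot W$. The integrand of $G$ is unchanged by the
dilations $x\mapsto rx$, which multiply $\ell(y)$ by $r^2$. Inserting
$1=2\int_0^\infty\delta(r^2\ell(y)-1)\,dr/r$ and using \eqref{dict}, we obtain
\begin{equation}\label{G}
G(W)=2\int_{(0,\infty)^V}e^{-\frac12\sum_i\be_i}\,
\frac{x_{i_0}\sqrt{D(y)}}{\prod_{i\in V_0}x_i}\;
\delta(\ell(y)-1)\prod_{i\in V_1}\delta(\dive y(i))\prod_{i\in V}\frac{dx_i}{x_i}.
\end{equation}

Next, $0<F(W)<\infty$. Indeed, write $t=e^a$ with $a_{i^*}=-a_i$. A simple
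path from a minimum of $a$ to a maximum shows that some edge $(i,j)$ has
$a_j-a_i\ge\|a\|_\infty/|V|$. Hence
$\langle t,Wt\rangle\ge(\min_EW_e)\,e^{\|a\|_\infty/|V|}$. We may thus set
\[
\chi(W)=e^{-\ell(W)}/F(W).
\]
For $t\in\T_V$ we have $\ell(t\cdot W)=\frac12\langle t,Wt\rangle$, and
$F(t\cdot W)=F(W)/t_{i_0}$ by invariance of the Haar measure. Therefore
\begin{equation}\label{chi}
\int_{\T_V}\chi(t\cdot W)\,\dx t=1 .
\end{equation}
(The integrand is the density of the random initial local time of \cite{ST1}.
We use it to fix the action of $\T_V$, as in the Faddeev--Popov method.)

Put $\dx W=\prod_{e\in\tilde E}dW_e/W_e$. Euler's integral and
Proposition~\ref{prop:FG} give
\[
\Gamma_E(\al)=\int_{\cH_+}\Pi(W)\,e^{-\ell(W)}\,\dx W
=c_V\int_{\cH_+}\Pi(W)\,\chi(W)\,G(W)\,\dx W .
\]
Substitute \eqref{G} and pass from $(W,x)$ to $(y,x)$. For fixed $x$ this is a
translation in logarithmic coordinates, so $\dx W=\dx y$. Moreover
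$\Pi(W)=\Pi(y)\prod_ix_i^{-\al_{i^*}}$. By \eqref{m}, the powers of $x_i$ add
up to $-m_i$, and Tonelli's theorem yields
\begin{equation}\label{almost}
\Gamma_E(\al)=2c_V\int_{\cL_1}\Pi(y)\sqrt{D(y)}\,J(y)\,
\frac{dy_{\cL_1}}{\prod_{e\in\tilde E}y_e},
\end{equation}
where
\[
J(y)=\int_{(0,\infty)^V}\chi(x^{-1}\cdot y)\prod_{i\in V}x_i^{-m_i}
\exp\Big(-\frac{y_i}{2x_ix_{i^*}}\Big)\frac{dx_i}{x_i}.
\]
To compute $J(y)$, write $1/x_i=t_i\sqrt{\be_i/y_i}$, with $t\in\T_V$ and
$\be_i=\be_{i^*}>0$ as new variables. Then
\[
\prod_{i\in V}\frac{dx_i}{x_i}=2^{-|V_0|}\,\dx t\prod_{i\in V_0\cup V_1}\frac{d\be_i}{\be_i}.
\]
Since $m$ is symmetric, $t$ appears only in $\chi$, which integrates to $1$ by
\eqref{chi}. Only Gamma integrals remain:
\begin{align*}
J(y)&=2^{-|V_0|}\int\prod_{i\in V}\Big(\frac{\be_i}{y_i}\Big)^{m_i/2}e^{-\be_i/2}
\prod_{i\in V_0\cup V_1}\frac{d\be_i}{\be_i}
=2^{-|V_0|/2}\,\Gamma_V(m)\prod_{i\in V}y_i^{-m_i/2}.
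\end{align*}
As $C=2c_V2^{-|V_0|/2}$, comparing \eqref{almost} with \eqref{mu} gives
\eqref{mass}. \qed

\section{Proof of Proposition \ref{prop:FG}}\label{sec:FG}
We argue by induction on $|V|$, showing that $F$ and $G$ obey the same
recursion when an orbit of $*$ is removed. For $F$ we need the following
lemma, proved in Section~\ref{sec:orbit}.

\begin{lemma}\label{lem:orbit}
Let $I=\{i,i^*\}$ be an orbit, with one or two elements. Let $M$ be a
nonnegative $I\times I$ matrix with $M_{ii}=M_{i^*i^*}$ and spectral radius
$\rho$, and put $H_b=b\,\mathrm{Id}-M$. For all $\eta\in[0,\infty)^I$ we have,
in $[0,\infty]$,
\[
\int_{\T_I}e^{-\frac12\langle t,Mt\rangle-\langle\eta,t\rangle}\,\dx t
=\kappa_I\int_\rho^\infty e^{-\frac12\langle\eta,H_b^{-1}\eta\rangle}\,
\frac{e^{-|I|b/2}}{\sqrt{\det H_b}}\,db,
\]
where $\kappa_I=(2\pi)^{-1/2}$ if $|I|=1$ and $\kappa_I=1$ if $|I|=2$.
\end{lemma}

\subsection{A single orbit}
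If $V=\{i_0\}$ and $W=(w)$, then $F(W)=G(W)=e^{-w/2}$. Otherwise let
$V=\{1,2\}$ with $i_0=1=2^*$, and
$W=\left(\begin{smallmatrix}w&p\\q&w\end{smallmatrix}\right)$ with $p,q>0$. By
\eqref{levy} with $c=t^2$,
\[
F(W)=\int_0^\infty e^{-w-\frac12(qt^2+p/t^2)}\,dt
=\sqrt{2\pi}\;\frac{e^{-w-\sqrt{pq}}}{2\sqrt q}.
\]
For $x=(1,z)$ we have $\be_1=w+pz$, $\be_2=w+q/z$ and $\Delta=q/z$, so
\[
G(W)=\int_0^\infty e^{-w-\frac12(pz+q/z)}\,\frac{\sqrt q}{z}\;
\delta\Big(pz-\frac qz\Big)\frac{dz}{z}=\frac{e^{-w-\sqrt{pq}}}{2\sqrt q}.
\]
In both cases $F=c_VG$.

\subsection{Removing an orbit}
Let $I$ be an orbit not containing $i_0$, and let $K=V\setminus I$. Use the
notation of Lemma~\ref{lem:orbit} with $M=W_{II}$. For $b>\rho$, put
\[
W_b=W_{KK}+W_{KI}H_b^{-1}W_{IK}.
\]
This $K\times K$ matrix is self-adjoint for $\langle\cdot,\cdot\rangle$. Since
$H_b^{-1}=\sum_{n\ge0}b^{-n-1}W_{II}^n$, it is also nonnegative and
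irreducible. We claim that
\begin{align}
F(W)&=\kappa_I\int_\rho^\infty F(W_b)\,\frac{e^{-|I|b/2}}{\sqrt{\det H_b}}\,db,
\label{recF}\\
G(W)&=\int_\rho^\infty G(W_b)\,\frac{e^{-|I|b/2}}{\sqrt{\det H_b}}\,db.
\label{recG}
\end{align}
As $c_V=\kappa_Ic_K$, this will complete the induction.

To prove \eqref{recF}, fix $t_K$ and put $\eta=W_{IK}t_K$. Then
\begin{align*}
\langle t,Wt\rangle&=\langle t_K,W_{KK}t_K\rangle+\langle t_I,W_{II}t_I\rangle
   +2\langle\eta,t_I\rangle,\\
\langle t_K,W_bt_K\rangle&=\langle t_K,W_{KK}t_K\rangle
   +\langle\eta,H_b^{-1}\eta\rangle .
\end{align*}
Integrate over $t_I$ by Lemma~\ref{lem:orbit}, and then over $t_K$.

To prove \eqref{recG}, fix $x_K$. The integral defining $G$ is carried by
points at which $\be$ takes a single value $b$ on $I$, that is,
\begin{equation}\label{harm}
H_bx_I=W_{IK}x_K .
\end{equation}
At such a point $b>\rho$. Indeed, $W_{II}/b$ is conjugate to the $I\times I$
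block of the irreducible stochastic matrix $(W_{jk}x_k/(\be_jx_j))_{j,k\in V}$,
and this block has spectral radius less than $1$. Conversely, for each
$b>\rho$, equation \eqref{harm} has a unique solution $x_I$, which is positive
because $W$ is irreducible. So $b\in(\rho,\infty)$ parametrizes these points.

Differentiating $\be_jx_j=(Wx)_j$ at such a point gives
$x_j\,d\be_j=-(H_b\,dx_I)_j$ for $j\in I$. Hence
$\prod_{j\in I}d\be_j=\det H_b\prod_{j\in I}dx_j/x_j$ in absolute value. The
measure $\prod_{j\in I}dx_j/x_j$, together with the Dirac factor of $I$ if
$|I|=2$, is therefore $db/\det H_b$.

Finally, \eqref{harm} gives $(Wx)_K=W_bx_K$, so $\be_K$ is the vector attached
to $(W_b,x_K)$. By Schur's determinant formula,
\[
\Delta(W,x)=\det H_b\cdot\Delta(W_b,x_K).
\]
Thus the integrand of $G(W)$ is $e^{-|I|b/2}\sqrt{\det H_b}$ times that of
$G(W_b)$. Integrating over $x_K$ for fixed $b$ gives \eqref{recG}. \qed

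\section{Computation on one orbit: proof of Lemma \ref{lem:orbit}}\label{sec:orbit}
If the diagonal entries of $M$ equal $w$, both sides carry a factor
$e^{-|I|w/2}$, as one sees by shifting $b$. So we may take $w=0$. For $|I|=1$
the lemma is then \eqref{levy} with $A=1/2$ and $B=\eta^2/2$.

For $I=\{1,2\}$ and
$M=\left(\begin{smallmatrix}0&p\\q&0\end{smallmatrix}\right)$, it reads
\begin{multline}\label{pair}
\int_0^\infty\exp\Big(-\frac{qt^2+pt^{-2}}2-\eta_2t-\frac{\eta_1}t\Big)\frac{dt}t\\
=\int_{\sqrt{pq}}^\infty\exp\Big(-b-\frac{2b\eta_1\eta_2+p\eta_2^2+q\eta_1^2}
{2(b^2-pq)}\Big)\frac{db}{\sqrt{b^2-pq}}.
\end{multline}
Suppose first that $p,q>0$. Both sides are unchanged when $(p,q,\eta_1,\eta_2)$
is replaced by $(p/\lambda^2,\lambda^2q,\eta_1/\lambda,\lambda\eta_2)$, so we
may assume $p=q$. Write $\eta_1=u-v$ and $\eta_2=u+v$, so that $u\ge0$, and put
$c=b-p$. By partial fractions, the right side of \eqref{pair} is
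\[
\int_0^\infty\frac{e^{-p-c-u^2/c}}{\sqrt c}\cdot
\frac{e^{v^2/(c+2p)}}{\sqrt{c+2p}}\;dc .
\]
The second factor equals $\pi^{-1/2}\int_\R e^{-(c+2p)z^2-2vz}\,dz$. Substitute
this and integrate over $c$ first, by \eqref{levy} with $A=1+z^2$ and $B=u^2$.
The result is
\[
\int_\R\exp\Big(-p(1+2z^2)-2vz-2u\sqrt{1+z^2}\Big)\frac{dz}{\sqrt{1+z^2}}.
\]
With $z=\frac12(t-t^{-1})$, this is the left side of \eqref{pair}.

If $pq=0$, apply \eqref{pair} to $(p+\varepsilon,q+\varepsilon)$ and let
$\varepsilon\downarrow0$. On the right, use the variable
$r=\sqrt{b^2-pq}\in(0,\infty)$, for which $db/\sqrt{b^2-pq}=dr/\sqrt{r^2+pq}$.
Both integrands then increase as $p$ and $q$ decrease, and monotone convergence
applies. \qed

\section{Appendix}

\subsection{The Dirac factors}\label{app:delta}
Let $g=(g_1,\dots,g_k)$ be smooth on an open subset of $\R^N$, with rank $k$
along $Z=\{g=0\}$. Near a point of $Z$, complete $g$ to a system of coordinates
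$(g,s)$. Then $\delta(g_1)\cdots\delta(g_k)\,dz$ denotes the measure
$|\det\partial z/\partial(g,s)|\,ds$ on $Z$. By the chain rule it does not
depend on $s$, it obeys the usual formula for changes of variables, it
satisfies $\delta(hg_1)=h^{-1}\delta(g_1)$ for smooth $h>0$, and the
constraints can be imposed one at a time. Tonelli's theorem applies whenever
$g$ has rank $k$ in the inner variables, since the outer ones can then be taken
among the coordinates $s$.

Our constraints have full rank. Let $y=x\cdot W$, and move $x$ along
$xe^{\varepsilon a}$, where $a_{i^*}=-a_i$. Then
$\dot y_{ij}=y_{ij}(a_j-a_i)$, so
\[
\sum_i a_i\dive\dot y(i)=-\sum_{i,j}y_{ij}(a_i-a_j)^2,
\]
which is negative for $a\ne0$ by irreducibility. Hence
$(\dive y(i))_{i\in V_1}$ has rank $|V_1|$ in $x$. Dilations of $x$ preserve
$\be$ and the set $\{\dive y=0\}$, and they multiply $\ell(y)$ by $r^2$. By
\eqref{dict}, the constraints in the definition of $G$ and in \eqref{G}
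therefore have full rank in $x$. Taking $W\in\cL_1$ and $x=1$ shows that the
linear forms in Definition~\ref{def:ref} are independent. (The set $\cL_1$ is
not empty: add up cycles covering $E$ and their images under $*$, and rescale.)

\subsection{Comparison of reference measures}\label{app:ref}
Assume $E_0=\emptyset$. In \cite{BST} the reference measure is
$\prod_{e\in B}dy_e$, for a set $B\subseteq\tilde E$ of coordinates
parametrizing $\cL_1$, and the constant is $2^{-|V_1|/2}C$. We have
\[
\prod_{e\in B}dy_e=|\det A_B|\;dy_{\cL_1},
\]
where $A_B$ is the square matrix of the forms $\ell$ and $\dive y(i)$,
$i\in V_1$, in the variables $y_e$, $e\in\tilde E\setminus B$. So
Theorem~\ref{thm} holds for that measure with the constant $C/|\det A_B|$.

When $V_1=\emptyset$ the determinant is $1$ and the two statements coincide. In
general it depends on $B$. For example, take directed cycles of lengths $2$ and
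$3$ through a fixed vertex, together with their mirror images, the four cycles
being otherwise disjoint. The flows $u,v$ on the two cycles satisfy $2u+3v=1$,
so the measures $du$ and $dv$ differ, and no single constant suits both. The
formula of \cite{BST} holds exactly as printed if its reference measure is
taken to be $2^{|V_1|/2}\,dy_{\cL_1}$.

\end{document}
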